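\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}

\title{Failure of point realization without whirly actions}
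\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasner and Weiss proved that a boolean action of a Polish group is
whirly exactly when it has no nontrivial spatial factor. We settle
three natural strengthenings of this dichotomy.
(i) For Gaussian actions it becomes a splitting: each of them is the
product of a spatial action and a whirly action.
(ii) It does not pass from actions to groups: there is a Polish group
for which Mackey's point realization theorem fails, although it has no
nontrivial whirly action, not even a nonsingular one.
(iii) It cannot be read off the spectrum: there are spectrally
isomorphic transformations $T$ and $S$ such that $T$ is whirly, while
the closed group generated by $S$ acts spatially.
\end{abstract}
\maketitle

By the main theorem of \cite{GW}, whirliness is the only obstruction to
the existence of a nontrivial spatial factor. The same paper compares
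whirly systems with weakly mixing ones, and spatial systems with
Kronecker systems. The classical dichotomy has two further features.
A group which has an action without discrete spectrum also has a
nontrivial weakly mixing action, and both alternatives are determined
by the Koopman representation. It is natural to ask for the same here.
Above all, one would like to know whether a Polish group satisfies
Mackey's point realization theorem as soon as it has no nontrivial
whirly action.

Section one collects the background. In Section two we compute the
largest spatial factor of a product and deduce that every Gaussian
action splits into a spatial and a whirly part (Theorem \ref{gauss}).
So the answer is positive as long as only Gaussian actions are
considered. Section three provides a criterion for spatiality. Our main
result, Theorem \ref{main} in Section four, is that in general the
answer is negative. In the last section we show that whirliness is not
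a spectral invariant, even for a single transformation (Theorem
\ref{spectral}). The group of Theorem \ref{main} is not a closed
subgroup of $\Aut(X)$, and for such subgroups we leave the question
open.

\section{Introduction}

Probability spaces are standard, functions are real valued, and
representations are strongly continuous orthogonal representations on
separable Hilbert spaces. A \emph{boolean action} of a Polish group $G$
on $(X,\Xcal,\mu)$ is a continuous homomorphism from $G$ to
$\Aut(X)=\Aut(X,\Xcal,\mu)$. We write $gf=f\circ g^{-1}$. The action
is \emph{trivial} if every set has measure $0$ or $1$. It is
\emph{spatial} if it is isomorphic to the boolean action induced by a
Borel action of $G$ with an invariant probability measure. The group
has the \emph{Mackey property} if all its boolean actions are spatial.

\begin{defn}
An action is \emph{whirly} if, whenever $A,B$ have positive measure,
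there are elements $g$ arbitrarily close to $e$ with
$\mu(A\cap gB)>0$. A function $f\in L^\infty(\mu)$ is
\emph{$G$-continuous} if $\|gf-f\|_\infty\to0$ as $g\to e$. We denote
by $\Dcal(X)$ the $\sig$-algebra generated by these functions.
\end{defn}

The definition of whirliness applies equally to \emph{nonsingular}
actions, that is, continuous homomorphisms into the Polish group of
transformations which preserve the class of $\mu$.

For an open set $U\subset G$, let $UA$ be the supremum in the measure
algebra of the sets $gA$, $g\in U$. It suffices to let $g$ run through
a countable dense subset of $U$. The set $A$ is \emph{stable} if it is
the infimum of the sets $UA$ over all open neighborhoods $U$ of $e$.
Our starting point is \cite[Theorem 2.2]{GTW} together with
\cite[Theorems 1.7, 2.9 and 2.10]{GW}.

\begin{thm}[Glasner, Tsirelson and Weiss; Glasner and Weiss]\label{gw}
For a boolean action of a Polish group $G$ on $X$:
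\begin{enumerate}
\item[(a)] $\Dcal(X)$ is the largest spatial factor, and the
$G$-continuous functions are dense in $L^2(\Dcal(X))$.
\item[(b)] $\Dcal(X)$ is generated by the stable sets.
\item[(c)] The action is whirly iff $\Dcal(X)$ is trivial.
\end{enumerate}
\end{thm}

The Mackey property holds for locally compact groups \cite{Ma}, for
non-archimedean groups \cite{GW}, and more generally for isometry
groups of locally compact separable metric spaces \cite{KS}. It fails
for $\Aut(X)$ and the unitary group \cite{GTW}, for Hilbert space
\cite{GW}, and for $C(M,U(1))$ with $M$ an uncountable compact metric
space \cite{MS}. Each of these last groups has a nontrivial whirly
action, and we know of no earlier example in which the Mackey property
fails without one. Further whirly actions are constructed in
\cite{P,HS}.

Problem 1 of \cite{GW} was solved by Kousek, Saavedra-Araya and Zelada
\cite[Theorem E]{KSZ}: countable products of whirly actions are whirly.
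They also report another proof, in an AI-generated paper which we have
not seen. We need the extension of this result to arbitrary actions,
Theorem \ref{product}, and we regard that extension mainly as a tool.

Two results from other fields will be used. The first is
\cite[Theorem 1.1]{EJ}.

\begin{thm}[Ershov and Jaikin-Zapirain]\label{ej}
If $R$ is a finitely generated associative ring with $1$, then the
group $\EL_3(R)$ generated by the elementary matrices has property
\textup{(T)}. Thus for each finite generating set $\Sigma$ there is a
constant $c$ such that, for every vector $\xi$ in every representation,
$$
\sup_{g\in\EL_3(R)}\|g\xi-\xi\|\le c\max_{s\in\Sigma}\|s\xi-\xi\|.
$$
\end{thm}

The second is from \cite{Bo}; see also \cite[Theorem 9.21]{OD}.

\begin{thm}[Bonami]\label{bonami}
If $\varphi$ is a polynomial of degree at most $d$ on $\{\pm1\}^r$ and
$p\ge2$, then $\|\varphi\|_p\le(p-1)^{d/2}\|\varphi\|_2$ for the
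uniform probability measure.
\end{thm}

Finally, a countable group with a metrizable group topology is a dense
subgroup of a Polish group, its \emph{completion}, and its continuous
homomorphisms into Polish groups extend to the completion
\cite[Chapter 2]{Gao}. Both of our examples are given in this way.

\section{Gaussian actions split}

The following proof is a variant of the averaging in
\cite[Theorem 3.1]{GW}.

\begin{thm}\label{product}
For any finite or countable family of boolean $G$-actions,
$$
\Dcal\Bigl(\prod_iX_i\Bigr)=\bigotimes_i\Dcal(X_i).
$$
In particular, products of spatial actions are spatial and, as shown in
\cite{KSZ}, products of whirly actions are whirly.
\end{thm}

\begin{proof}
The inclusion $\supset$ is clear. Let $F$ be $G$-continuous on a
product $(X\times Y,\mu\times\nu)$, and for $h\in L^2(\nu)$ put
$F_h(x)=\int F(x,y)h(y)\,d\nu(y)$. Since $gF_h=(gF)_{gh}$,
$$
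\|gF_h-F_h\|_\infty\le\|gF-F\|_\infty\|h\|_1+\|F\|_\infty\|gh-h\|_1 .
$$
Hence $F_h$ is $G$-continuous. Expanding $F$ in an orthonormal basis
of $L^2(\nu)$ gives $F\in L^2(\Dcal(X))\otimes L^2(\nu)$.

Now let $F$ be $G$-continuous on $\prod_iX_i$. By what we have just
seen, $F$ is fixed by the conditional expectation onto $\Dcal(X_i)$
applied in the $i$-th variable, for every $i$. Its conditional
expectation on the first $n$ variables is therefore measurable with
respect to $\bigotimes_{i\le n}\Dcal(X_i)$. These conditional
expectations converge to $F$.
\end{proof}

For a representation of $G$ on $H$, let $X_H$ be the associated
Gaussian action. Its $\sig$-algebra is generated by centered jointly
Gaussian variables $\hat\xi$, $\xi\in H$, with
$\E\,\hat\xi\hat\eta=\langle\xi,\eta\rangle$ and
$g\hat\xi=\widehat{g\xi}$. We have
$X_{H\oplus H'}=X_H\times X_{H'}$. The space $L^2(X_H)$ is the
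orthogonal sum of the chaoses $I_n(H^{\odot n})$, $n\ge0$, where
$H^{\odot n}$ is the symmetric tensor power and
\begin{equation}\label{exp}
\exp\bigl(\hat\xi-\|\xi\|^2/2\bigr)=\sum_{n\ge0}I_n(\xi^{\otimes n})/n!
\end{equation}
(see \cite{J}).

\begin{thm}\label{gauss}
Every representation $H$ of a Polish group has a unique invariant
orthogonal decomposition $H=H_s\oplus H_w$ such that $X_{H_s}$ is
spatial and $X_{H_w}$ is whirly.
\end{thm}

\begin{proof}
Put $L=L^2(\Dcal(X_H))$ and $H_s=\{\xi:\hat\xi\in L\}$. This is a
closed invariant subspace. We show that the variables $\hat\xi$,
$\xi\in H_s$, generate $\Dcal(X_H)$.

The rotation of $H\oplus H$ through the angle $\pi/4$ induces an
automorphism of $X_H\times X_H$ which commutes with $G$. By Theorem
\ref{product} its Koopman operator $\rho$ preserves $L\otimes L$. For
$u\in H^{\odot n}$, formula \eqref{exp} gives
\begin{equation}\label{rot}
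\rho\bigl(I_n(u)\otimes1\bigr)
=2^{-n/2}\sum_{k=0}^n\binom nk(I_{n-k}\otimes I_k)(u).
\end{equation}
Integrating out the second variable, we see that $L$ is invariant under
the self-adjoint operator which multiplies the $n$-th chaos by
$2^{-n/2}$. Hence $L$ is the sum of its intersections with the chaoses.

Suppose that $I_n(u)\in L$ with $n\ge1$. The sum in \eqref{rot} lies
in $L\otimes L$, and by the preceding sentence so does each of its
terms. The term $k=1$ shows that
$u\in H^{\otimes(n-1)}\otimes H_s$. Since $u$ is symmetric,
$u\in H_s^{\odot n}$. This proves our assertion.

Set $H_w=H_s^\perp$. Then $\Dcal(X_{H_s})\otimes\Dcal(X_{H_w})$ is the
$\sig$-algebra of $X_{H_s}$. So $X_{H_s}$ is spatial, and $X_{H_w}$ is
whirly by Theorem \ref{gw}(c). For any decomposition with these two
properties, Theorem \ref{product} shows that the first summand
generates $\Dcal(X_H)$, and therefore it is $H_s$.
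\end{proof}

\begin{cor}\label{gcor}
All the Gaussian actions of a Polish group are spatial iff it has no
nontrivial whirly Gaussian action. The Gaussian action of an
irreducible representation is either spatial or whirly.
\end{cor}

\section{A criterion for spatiality}

\begin{lem}\label{osc}
Consider a boolean action of $G$ on $X$. Let $\Ga$ be a countable dense
subgroup of $G$, let $U_N$ be neighborhoods of $e$ in $\Ga$, and let
$f\in L^2(X)$. If $o_N=\sup_{g\in U_N}|gf-f|$ tends to $0$ in measure,
then $f$ is $\Dcal(X)$-measurable.
\end{lem}

\begin{proof}
Let $A=\{f\le t\}$. If $U$ is an open neighborhood of $e$ in $G$ with
$U\cap\Ga\subset U_N$, then $UA\subset\{f\le t+o_N\}$. A subsequence
of $o_N$ tends to $0$ almost everywhere, so $A$ is stable. Apply
Theorem \ref{gw}(b).
\end{proof}

\begin{defn}\label{norms}
Let $V$ be an abelian group generated by finite symmetric sets $S_j$,
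$j\ge0$, with $|S_j|\le4^j$. For $0<\al\le1$ and $N\ge1$ put
\begin{gather*}
\|v\|_\al=\inf\Bigl\{\sum_l2^{-\al j_l}:\
v=\sum_ls_l\ \text{(a finite sum)},\ s_l\in S_{j_l}\Bigr\},\\
B_N=\{v\in V:\|v\|_{1/N}<1/N\}.
\end{gather*}
\end{defn}

The function $\|v\|_\al$ is subadditive in $v$ and nonincreasing in
$\al$. So the sets $B_N$ decrease, $B_{2N}+B_{2N}\subset B_N$, and they
form a base at $0$ for a group topology. We always give $V$ this
topology. Its neighborhoods are small enough for the classical chaining
argument \cite{Du}.

\begin{lem}\label{chain}
Let $V$ be as above and let $F_v$, $v\in V$, be random variables.
Suppose that for some $c,d\ge0$ and $0<\ga\le1$,
$$
\|F_v-F_w\|_p\le c\,p^{d/2}\,\|v-w\|_\ga^{1/2}
\qquad(v,w\in V,\ p\ge2).
$$
Then $\E\sup_{v\in B_N}|F_v-F_0|\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
Put $\al=\ga/(d+2)$ and let $N\ge1/\al$. For each $v\in B_N$ fix a
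representation $v=\sum s_l$ with $\sum2^{-j_l/N}<1/N$. Then every
$j_l$ exceeds $\log_2N$, and fewer than $2^{\al j}$ of the terms have
$j_l\le j$. Let $v^{(j)}$ be the sum of these terms. We have
$$
\|v^{(j)}-v^{(j-1)}\|_\ga\le2^{(\al-\ga)j}.
$$
Since $|S_0|+\dots+|S_j|<4^{j+1}$, the pair $(v^{(j-1)},v^{(j)})$
takes at most $2^{p_j}$ values as $v$ runs through $B_N$, where
$p_j=(2j+2)2^{\al j}$. The maximum of at most $2^p$ nonnegative
variables, each of $L^p$ norm at most $a$, has $L^p$ norm at most $2a$.
Hence
$$
\E\sup_{v\in B_N}|F_{v^{(j)}}-F_{v^{(j-1)}}|
\le2c\,p_j^{d/2}\,2^{(\al-\ga)j/2}=2c\,(2j+2)^{d/2}\,2^{-\al j/2}.
$$
Summing over $j>\log_2N$ gives the tail of a convergent series.
\end{proof}

\section{A group without the Mackey property and without whirly actions}

\begin{thm}\label{main}
There is a Polish group $G$, with a dense locally finite subgroup, such
that:
\begin{enumerate}
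\item $G$ has an ergodic boolean action which is not spatial.
\item Every whirly nonsingular action of $G$ is trivial. In particular
every nontrivial boolean action of $G$ has a nontrivial spatial factor.
\item Every Gaussian action of $G$ is spatial.
\end{enumerate}
\end{thm}

The group is the completion of a semidirect product $V\rtimes K$. The
abelian group $V$ is responsible for (1). The group $K$ restricts the
representations of $V$ so severely that every action in which $V$ is
ergodic turns out to be spatial.

Let $Y=\F_2^{\N}$, with Haar measure $\la$. A \emph{cylinder of length
$j$} is a set obtained by prescribing the first $j$ coordinates. Let
$V$ be the group of clopen subsets of $Y$ under symmetric difference,
written additively. Let $V_m$ be the finite subgroup generated by the
cylinders of length $m$. We apply Definition \ref{norms} with $S_j$ the
set of cylinders of length $j$. As $\la(v)\le\|v\|_\al$, the topology
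of $V$ is Hausdorff.

Let $K_m$ be the group of all permutations of $\F_2^m$, acting on the
first $m$ coordinates of $Y$, and let $K=\bigcup_mK_m$. Let $K^{(n)}$
consist of the elements of $K$ of the form $\mathrm{id}\times k'$ with
respect to the decomposition
$Y=\F_2^n\times\F_2^{\{n+1,n+2,\dots\}}$. Thus $K^{(n)}$ commutes with
$K_n$ and fixes every element of $V_n$. For $k\in K$, let $\theta(k)$
be the least $\theta\ge1$ such that both $k$ and $k^{-1}$ map $V_j$
into $V_{\lfloor\theta j\rfloor}$ for every $j$. Then
$\theta(kk')\le\theta(k)\theta(k')$. Put
$$
W_N=\{k\in K^{(N)}:\theta(k)\le1+1/N\}.
$$

\begin{lem}
The sets $B_NW_N$ form a base at $e$ for a metrizable group topology on
the countable locally finite group $\Ga=V\rtimes K$.
\end{lem}

\begin{proof}
The sets $W_N$ are symmetric, they decrease to $\{e\}$, and
$W_{3N}^2\subset W_N$. Each element of $K$ commutes with $W_N$ for
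large $N$. So the $W_N$ define a Hausdorff group topology on $K$. It
remains to check that $K$ acts continuously on $V$.

Each $v\in V$ is fixed by some $W_N$. Each $k\in K_m$ acts
continuously, because it maps a cylinder to a union of at most $2^m$
cylinders of no smaller length, whence $\|kv\|_\al\le2^m\|v\|_\al$.
Finally, suppose that $\theta(k)\le1+\al/2$ and that $C$ is a cylinder
of length $j$. Then $kC$ is a union of $2^{J-j}$ cylinders of length
$J=\lfloor\theta(k)j\rfloor$, so
$\|kC\|_\al\le2^{J-j}2^{-\al J}\le2^{-\al j/2}$. Therefore
$\|kv\|_\al\le\|v\|_{\al/2}$ for all $v$, and the elements of $W_{2N}$
map $B_{2N}$ into $B_N$. These three facts give joint continuity.
\end{proof}

Let $G$ be the completion of $\Ga$. The next action is modelled on
Becker's example of an action without a spatial model (see \cite{GTW}).

\begin{prop}\label{flip}
The formulas $v(y,t)=(y,t+\mathbf 1_v(y))$ and $k(y,t)=(ky,t)$ define
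an ergodic boolean action of $G$ on $Y\times\F_2$ which is not spatial.
\end{prop}

\begin{proof}
They define a measure preserving action of $\Ga$. It is ergodic, since
$K$ is ergodic on $Y$ and the element $Y\in V$ exchanges the two copies
of $Y$. If $C$ has length at most $N$, then $W_N$ preserves
$C\times\{t\}$, while an element of $B_N$ moves a set of points of
measure less than $1/N$. So the action is continuous and extends to $G$.

Let $f$ be $G$-continuous. For every $j$,
$$
\|f(y,t+1)-f(y,t)\|_\infty=\max_{C\in S_j}\|Cf-f\|_\infty ,
$$
where $Cf$ is the translate of $f$ by the element $C\in V$. Each $B_N$
contains $S_j$ for all large $j$, so the right side tends to $0$. Thus
$f$ does not depend on $t$, and by Theorem \ref{gw}(a) the action is
not spatial.
\end{proof}

We turn to the representations of $G$. The subgroups $K^{(n)}$ are not
open in $K$, but in a representation they behave as if they were. The
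use of $\EL_3$ to treat all the groups $\GL_{3r}(\F_2)$ at once follows
Kassabov \cite{Ka}.

\begin{lem}\label{tail}
In every representation of $K$, the vectors which are fixed by some
$K^{(n)}$ are dense.
\end{lem}

\begin{proof}
Let $R=\F_2\langle a,b\rangle$ be the free associative algebra. The
group $\EL_3(R)$ is generated by the set $\Sigma$ of elementary
matrices with off-diagonal entry $1$, $a$ or $b$. Let $c$ be the
constant of Theorem \ref{ej}. Given a vector $\xi$ and $\ep>0$, choose
$N$ such that the elements of $W_N$ move $\xi$ by at most $\ep$, and
put $n=5N$.

Step 1: Every permutation of finitely many coordinates beyond the
$n$-th moves $\xi$ by at most $c\ep$.

Fix $r$, and let $J$ be the $r\times r$ nilpotent shift matrix over
$\F_2$. The matrices $J^{i-1}(1-JJ^t)(J^t)^{j-1}$ are the matrix units.
So $a\mapsto J$, $b\mapsto J^t$ maps $R$ onto the full matrix ring, and
$\EL_3(R)$ onto $\GL_{3r}(\F_2)$. Let this group act linearly on the
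coordinates $n+1,\dots,n+3r$ of $Y$, with the three copies of $\F_2^r$
interleaved: coordinate $n+3(i-1)+p$ is the $i$-th coordinate of the
$p$-th copy. An element of $\Sigma$ then acts as an involution in
$K^{(n)}$, which changes a coordinate only by adding to it one at
distance at most $5$. It has $\theta\le1+5/n$, and so lies in $W_N$.
By Theorem \ref{ej}, all of $\GL_{3r}(\F_2)$ moves $\xi$ by at most
$c\ep$. Since $r$ is arbitrary, Step 1 follows.

Step 2: Every $k\in K^{(n)}$ moves $\xi$ by at most $(2c+1)\ep$.

Suppose that $k$ involves only the coordinates $n+1,\dots,m$. Take
$L\ge Nm$, and let $\tau$ exchange these coordinates with
$L+1,\dots,L+m-n$. The element $k'=\tau k\tau^{-1}$ and its inverse
preserve $V_j$ for $j\le L$ and for $j\ge L+m$. Hence
$\theta(k')\le1+m/L$ and $k'\in W_N$. Now apply Step 1 to $\tau$.

The vector of least norm in the closed convex hull of $K^{(n)}\xi$ is
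fixed by $K^{(n)}$ and lies within $(2c+1)\ep$ of $\xi$.
\end{proof}

Let $\widehat V$ be the compact group of all homomorphisms
$\chi:V\to\{\pm1\}$. Denote by $d_m(\chi)$ the number of cylinders $C$
of length $m$ with $\chi(C)=-1$. This number is nondecreasing in $m$.
Its limit $d(\chi)\le\infty$ is a $K$-invariant function on
$\widehat V$. In a representation of $G$, every vector $\xi$ has a
spectral measure $\sig_\xi$ on $\widehat V$, given by
$\langle v\xi,\xi\rangle=\int\chi(v)\,d\sig_\xi(\chi)$. We say that
$\xi$ has \emph{degree at most $d$} if $d(\chi)\le d$ for
$\sig_\xi$-almost every $\chi$. The next lemma has a counterpart in
Solecki's description of the representations of the group of measurable
circle valued functions \cite{So}.

\begin{lem}\label{degree}
In every representation of $G$ there is a dense set of vectors $\xi$
with the following property. For some $n$ and $d$, the vector $\xi$ is
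fixed by $K^{(n)}$, has degree at most $d$, and satisfies
\begin{equation}\label{lip}
\|v\xi-\xi\|^2\le2^{n+2}d\,\|\xi\|^2\,\la(v)\qquad(v\in V).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi$ be fixed by $K^{(n)}$. Two clopen sets of equal measure which
lie in the same cylinder $C_0$ of length $n$ are in one
$K^{(n)}$-orbit. As elements of $V$, they therefore move $\xi$ by the
same amount.

We first show that $w\xi\to\xi$ as $\la(w)\to0$. Let $j>n$, and let
$w\subset C_0$ be clopen with $\la(w)\le2^{-j}$. Split $w$ into clopen
halves $w_1,w_2$ of equal measure, and choose a clopen set
$u\subset C_0\setminus w$ of measure $2^{-j}-\la(w)/2$. Then
$w=(w_1\cup u)+(w_2\cup u)$, and both summands have measure $2^{-j}$.
Summing over the $2^n$ cylinders $C_0$, we get, for any $w\in V$ with
$\la(w)\le2^{-j}$,
$$
\|w\xi-\xi\|\le2^{n+1}\max_{C\in S_j}\|C\xi-\xi\| .
$$
By continuity the right side tends to $0$ as $j\to\infty$.

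Next let $0<p<1/2$, and form a random $w\in V_m$ by including each
cylinder of length $m$ independently with probability $p$. Then
$$
\E\,\|w\xi-\xi\|^2=2\int\bigl(1-(1-2p)^{d_m(\chi)}\bigr)\,d\sig_\xi(\chi).
$$
Since $\E\la(w)=p$, the left side tends to $0$ as $p\to0$, uniformly in
$m$. For fixed $p$, the limit of the right side as $m\to\infty$ is at
least $2\sig_\xi\{\chi:d(\chi)=\infty\}$. So this measure is zero.

The spectral projection of the set $\{\chi:d(\chi)\le d\}$ commutes
with $K$. By Lemma \ref{tail} and the last paragraph, the vectors of
finite degree which are fixed by some $K^{(n)}$ are therefore dense.
Let $\xi$ be such a vector, of degree at most $d$, and let $m\ge n$.
The numbers $\sig_\xi\{\chi(C)=-1\}$, for the $2^{m-n}$ cylinders
$C\subset C_0$ of length $m$, are equal, and their sum is at most
$d\|\xi\|^2$. So each of them is at most $2^nd\|\xi\|^2\la(C)$. Writing
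$v$ as a disjoint union of cylinders of one length, and using
$\|v\xi-\xi\|^2=4\sig_\xi\{\chi(v)=-1\}$, we obtain \eqref{lip}.
\end{proof}

We identify $V_m$ with the cube $\{\pm1\}^{2^m}$, so that a character
$\psi$ of $V_m$ is a monomial of degree $d_m(\psi)$. Given a
representation of $G$, let $P_\psi$ be the projection on the
$\psi$-eigenspace of $V_m$. Thus
\begin{equation}\label{fourier}
v\xi=\sum_\psi\psi(v)P_\psi\xi\qquad(v\in V_m).
\end{equation}
We write $A_m$ for the operator of averaging over $V_m$.

\begin{prop}\label{ergodic}
A boolean action of $G$ whose restriction to $V$ is ergodic is spatial.
\end{prop}

\begin{proof}
Let $h\in L^2(X)$ have degree at most $d$, and let $p\ge2$. By
\eqref{fourier}, for almost every $x$ the function $v\mapsto(vh)(x)$ on
$V_m$ is a polynomial of degree at most $d$. Theorem \ref{bonami} gives
$$
A_m(|h|^p)\le p^{dp/2}\bigl(A_m(h^2)\bigr)^{p/2}\qquad\text{a.e.}
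$$
Because $V$ is ergodic, the reverse martingale theorem shows that
$A_m\varphi\to\int\varphi\,d\mu$ almost everywhere, for every
integrable $\varphi$. Applying this to $h^2$ and to the truncations of
$|h|^p$, we find that
\begin{equation}\label{hyper}
\|h\|_p\le p^{d/2}\|h\|_2 .
\end{equation}

Now let $f\in L^2(X)$ be a vector as in Lemma \ref{degree}. The
differences $vf-wf$ have degree at most $d$. By \eqref{lip} and
\eqref{hyper}, the variables $F_v=vf$ satisfy the hypothesis of Lemma
\ref{chain} with $\ga=1$. For $N\ge n$ the set $W_N$ fixes $f$, so
$$
\sup_{g\in B_NW_N}|gf-f|=\sup_{v\in B_N}|vf-f|\longrightarrow0
$$
in $L^1$. By Lemma \ref{osc}, $f$ is $\Dcal(X)$-measurable. Such
functions are dense, and hence $\Dcal(X)=\Xcal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{flip}, and part (3) follows from (2) and
Corollary \ref{gcor}. To prove (2), consider a whirly nonsingular
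action of $G$ on $(X,\Xcal,\mu)$. We use its Koopman representation
$U_gf=(d(g\mu)/d\mu)^{1/2}f\circ g^{-1}$.

Claim 1: $V$ acts ergodically.

The $\sig$-algebra $\Ical$ of $V$-invariant sets is $G$-invariant, and
it defines a whirly nonsingular factor. The subgroup $VK^{(n)}$ is open
in $\Ga$, so it is dense in a neighborhood of $e$ in $G$. By
whirliness, $K^{(n)}$ is therefore ergodic on $\Ical$. In the Koopman
representation of an ergodic nonsingular action the fixed vectors form
a space of dimension at most one. Indeed, a nonzero fixed vector has
full support, and the ratio of two such vectors is an invariant
function. Thus the spaces of $K^{(n)}$-fixed vectors in $L^2(\Ical)$
have dimension at most one. They increase with $n$, and by Lemma
\ref{tail} their union is dense. So $\Ical$ is trivial.

Claim 2: There is a $G$-invariant probability measure equivalent to
$\mu$.

By Lemma \ref{degree} there is a $d$ such that the spectral measure of
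the constant function $1$ gives mass at least $1/2$ to
$\{\chi:d(\chi)\le d\}$. Fix $m$. Let $\varphi_x(v)=(U_v1)(x)$, a
nonnegative function on $V_m$, and let $\varphi'_x$ be its part of
degree at most $d$. With norms taken on $V_m$, \eqref{fourier} gives
$$
\int\|\varphi_x\|_2^2\,d\mu=1,\qquad
\int\|\varphi'_x\|_2^2\,d\mu\ge\frac12,\qquad
\|\varphi_x\|_1=(A_m1)(x).
$$
By H\"older's inequality and Theorem \ref{bonami},
$$
\|\varphi'_x\|_2^2=\langle\varphi'_x,\varphi_x\rangle
\le3^{d/2}\|\varphi'_x\|_2\|\varphi_x\|_{4/3},
$$
so that
$\|\varphi'_x\|_2^2\le3^d\|\varphi_x\|_{4/3}^2
\le3^d\|\varphi_x\|_1\|\varphi_x\|_2$. Integrating over $x$ yields
$1/2\le3^d\|A_m1\|_{L^2(\mu)}$ for every $m$. The vectors $A_m1$
therefore converge to a nonzero $V$-fixed vector $\xi$, and $\xi^2\mu$
is a finite $V$-invariant measure. By Claim 1 it is equivalent to
$\mu$, and up to a scalar it is the only such measure. Since $V$ is
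normal in $\Ga$, it is invariant under $\Ga$, and so under $G$.

By the two claims and Proposition \ref{ergodic}, our action is a
spatial boolean action. Being whirly, it is trivial by Theorem
\ref{gw}. The second sentence of (2) follows from Theorem \ref{gw}(c).
\end{proof}

\begin{rmk}\label{notclosed}
The group $G$ is not isomorphic to a closed subgroup of $\Aut(X)$. The
transposition of the coordinates $n+1$ and $3n+3$ lies in
$K^{(n)}\setminus W_1$. These elements do not tend to $e$ in $G$, but
by Lemma \ref{tail} they tend to the identity in every representation.
\end{rmk}

\section{Whirliness is not a spectral property}

For $T\in\Aut(X)$, let $\La(T)$ be the closure of $\{T^n:n\in\Z\}$. As
in \cite{GW}, $T$ is called whirly when the action of $\La(T)$ is
whirly. The topological group $\La(T)$ depends only on the Koopman
operator of $T$. Its largest spatial factor is not determined by that
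operator.

\begin{thm}\label{spectral}
There are automorphisms $T$ and $S$ of a nonatomic standard probability
space, with unitarily equivalent Koopman operators, such that $T$ is
whirly and the action of $\La(S)$ is spatial.
\end{thm}

Let $\Delta=\Z[1/2]/\Z$, a subgroup of the circle, and write $|t|$ for
the distance from $t$ to the nearest integer. Put
$M_\infty=\bigoplus_{i\ge1}\Delta$, and let $M_n$ be the sum of the
first $n$ summands. Write $te_i$ for the element with $t$ in place $i$
and $0$ elsewhere. We apply Definition \ref{norms} with
$$
S_j=\{\pm2^{-k}e_i:\ i,k\ge1,\ 2^{j-1}<i2^k\le2^j\};
$$
note that $|S_j|\le2j2^j\le4^j$. We have
\begin{equation}\label{compare}
(1-2^{-\al})\|v\|_\al\le\sum_i(|v_i|/i)^\al\le2\|v\|_\al .
\end{equation}
The first inequality comes from the binary expansions of the $|v_i|$,
and the second from subadditivity. Let $M$ be the completion of
$M_\infty$. The norms $\|\cdot\|_\al$ extend continuously to $M$ and
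define its topology.

By \eqref{compare} the closure of $M_n$ is an $n$-dimensional torus.
Any two nonempty open subsets $O,O'$ of $M$ meet one of these tori, so
by Kronecker's theorem some element of $O$ has a multiple in $O'$.
Baire's theorem now shows that $M$ is monothetic.

We build whirly actions of $M$ by gluing independent copies of a
process along random partitions. A device of this kind is used for
other purposes in \cite{GW2}.

\begin{prop}\label{switch}
For each $0<\al<1$ there is a whirly action of $M$ on a space
$(\Omega,\nu_\al)$ with the following properties.
\begin{enumerate}
\item For $f$ in a dense subalgebra of bounded functions in
$L^2(\nu_\al)$, there is a constant $c_f$ with
$\|vf-f\|_2^2\le c_f\|v\|_\al$ for all $v\in M$.
\item If $v_l\in M$ tends to the identity in $\Aut(\Omega)$, then
$\|v_l\|_\al\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Define a random partition $\Pi_i$ of the circle as follows. With
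probability $(2^\al-1)(i2^k)^{-\al}$, for $k=1,2,\dots$, it consists of
$2^k$ equal arcs, rotated through a uniform random angle. These
probabilities add up to $i^{-\al}$. With the remaining probability
$\Pi_i$ has a single cell. The probability that $\Pi_i$ separates $0$
from $t$ is
$$
q_i(t)=(2^\al-1)\,i^{-\al}\sum_{k\ge1}2^{-\al k}\min(1,2^k|t|).
$$
Splitting the sum at the first $k$ with $2^k|t|\ge1$ shows that
$q_i(t)$ lies between two positive multiples of $(|t|/i)^\al$, with
constants depending only on $\al$.

We define probability measures $\nu^{(n)}$ on $[0,1]^{M_n}$ by
induction. Let $\nu^{(0)}$ be Lebesgue measure. To sample $\om$ from
$\nu^{(n)}$, first sample $\Pi_n$. Then take independent samples
$\eta_Q$ from $\nu^{(n-1)}$, one for each cell $Q$, and put
$$
\om(u+te_n)=\eta_Q(u)\qquad(u\in M_{n-1},\ t\in Q\cap\Delta).
$$
By induction $\nu^{(n)}$ is $M_n$-invariant, and its marginal on
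$M_{n-1}$ is $\nu^{(n-1)}$. We obtain a shift invariant measure
$\nu=\nu_\al$ on $\Omega=[0,1]^{M_\infty}$.

The same induction identifies the law of $(\om(0),\om(v))$. With
probability $\pi(v)=\prod_i(1-q_i(v_i))$ it is a pair of equal uniform
variables, and with probability $1-\pi(v)$ it is a pair of independent
ones. By \eqref{compare} there are $c,c'>0$ such that
$$
1-\exp(-c\|v\|_\al)\le1-\pi(v)\le c'\|v\|_\al\qquad(v\in M_\infty).
$$
The upper bound gives (1), on $M_\infty$, for bounded functions of
finitely many coordinates. So the shift extends to a boolean action of
$M$, and (1) holds on $M$. The function $f_0(\om)=\om(0)$ satisfies
$\|vf_0-f_0\|_2^2=(1-\pi(v))/6$. The lower bound, extended to $M$ by
continuity, therefore gives (2).

It remains to prove whirliness. Let $t_n=\frac12e_n$, so that
$t_n\to0$ in $M$. Let $R_n$ be the event that the restriction
$\om|M_n$ is not $t_n$-invariant. This event is $M_n$-invariant. In the
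sampling above it occurs, almost surely, exactly when $\Pi_n$ has more
than one cell, and then $0$ and $1/2$ lie in different cells.
Consequently $R_n$ has probability $n^{-\al}$ and is independent of
$\om|M_{n-1}$. Moreover, given $R_n$, the restrictions of $\om$ and
$t_n\om$ to $M_{n-1}$ are independent, each with law $\nu^{(n-1)}$.

Let $A,B$ have positive measure. For every large $m$ there are sets
$A',B'$, depending only on $\om|M_m$, such that
$$
\nu(A\triangle A')+\nu(B\triangle B')<\tfrac12\nu(A')\nu(B').
$$
The events $R_n$ are independent and $\sum n^{-\al}=\infty$, so there
is an $L$ for which $E=\bigcup_{m<n\le L}R_n$ has measure greater than
$1/2$. The sets $E_n=R_n\setminus\bigcup_{n<l\le L}R_l$, $m<n\le L$,
partition $E$, and $E_n$ is $t_n$-invariant. Hence the map $\phi$ which
equals $t_n$ on $E_n$, and the identity off $E$, preserves $\nu$. The
independence properties above give
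$$
\nu(E_n\cap A'\cap t_n^{-1}B')=\nu(E_n)\nu(A')\nu(B').
$$
Summing over $n$, we get
$\nu(E\cap A'\cap\phi^{-1}B')>\frac12\nu(A')\nu(B')$. Since $\phi$
preserves $\nu$, it follows that $\nu(E\cap A\cap\phi^{-1}B)>0$. Thus
$\nu(A\cap t_n^{-1}B)>0$ for some $n>m$. As $m$ is arbitrarily large,
the action is whirly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $Z=\prod_{r\ge2}(\Omega,\nu_{1/r})$. By Theorem \ref{product} the
action of $M$ on $Z$ is whirly, and by Proposition \ref{switch}(2) it
embeds $M$ topologically in $\Aut(Z)$. Let $H$ be the space of
functions of mean zero in $L^2(Z)$.

By Proposition \ref{switch}(1), each $\xi$ in a dense subset of $H$
satisfies $\|v\xi-\xi\|^2\le c\|v\|_\ga$ for some $c$ and $\ga>0$
depending on $\xi$. A centered Gaussian variable $F$ has
$\|F\|_p\le\sqrt p\,\|F\|_2$ for $p\ge2$. So Lemma \ref{chain} applies,
with $d=1$, to the variables $F_v=\widehat{v\xi}$, $v\in M_\infty$. By
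Lemma \ref{osc}, $\hat\xi$ is $\Dcal(X_H)$-measurable. Hence the
Gaussian action $X_H$ of $M$ is spatial.

By Theorem \ref{product}, the action of $M$ on $Z^{\N}$ is whirly and
its action on $(X_H)^{\N}$ is spatial. The Koopman representation of
the former is
$$
\kappa=\R\oplus\bigoplus_{n\ge1}\bigl(H^{\otimes n}\otimes\ell^2\bigr),
$$
where $M$ acts trivially on $\R$ and on $\ell^2$. That of the latter is
the sum of the spaces $\bigotimes_iH^{\odot n_i}$, over all finitely
supported sequences $(n_i)$ of nonnegative integers. Each such space
embeds in $H^{\otimes n}$ with $n=\sum n_i$, and the sequences of zeros
and ones already contribute a copy of $\kappa$. Thus each of the two
representations contains the other, and so they are equivalent.

Let $T$ and $S$ be the transformations by which a topological generator
of $M$ acts on $Z^{\N}$ and on $(X_H)^{\N}$. Their Koopman operators
are equivalent. The topology of an automorphism group is that of its
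Koopman representation, so both actions embed $M$ topologically. As $M$
is Polish, the images are closed, and they are $\La(T)$ and $\La(S)$.
Hence $T$ is whirly and $\La(S)$ acts spatially.
\end{proof}

\medskip

\noindent{\bf Problems:}

1. Must a closed subgroup of $\Aut(X)$ without the Mackey property have
a nontrivial whirly action? By Remark \ref{notclosed} our example does
not decide this. By Corollary \ref{gcor}, all the Gaussian actions of a
counterexample would be spatial.

2. In Theorem \ref{gauss}, is $H_s$ the closure of the set of vectors
$\xi$ for which the Gaussian process $g\mapsto\widehat{g\xi}$ has a
version that is bounded on some neighborhood of $e$?

\end{document}
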